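\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Robust Monotone Submodular Function Maximization\\ with a Single Greedy Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of choosing $k$ out of $n$ elements so as to maximize
the value of a monotone submodular function after an adversary deletes $\tau$ of
them. Orlin, Schulz and Udwani proved that for constant $\tau$ and large $k$ it
can be approximated within $(1-1/e)-\epsilon$. We give a self-contained proof of
about a page. The algorithm is deterministic and adds one element at a time,
greedily with respect to a sum of exponentials. The analysis averages over one
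explicit distribution on an optimal set, and uses no preprocessing, relaxation,
rounding or concentration theorem. A pruned version of the algorithm attains the
ratio for all $k\ge 30\tau/\epsilon^2$ with $O((22/\epsilon)^{\tau}nk\log k)$
queries, and recovers the quantitative bound of Orlin et al.\ for $\tau=1$.
\end{abstract}

\section{Introduction}
Let $N$ be a set of $n$ elements and let $f:2^N\to\mathbb{R}$ satisfy
$f(\emptyset)=0$. Write $f(x|S)=f(S+x)-f(S)$. We assume that $f$ is monotone and
submodular, which means that
\[
0\le f(x|T)\le f(x|S)\qquad\text{whenever } S\subseteq T\subseteq N
\text{ and } x\in N .
\]
The classical problem $P1$ is to maximize $f(A)$ subject to $|A|\le k$.
Motivated by sensors that may fail after they are placed, Krause et al.\
\cite{krause} proposed the robust version
\[
P2:\qquad \max_{|A|\le k}\ g(A),\qquad\text{where}\quad
g(A)=\min_{Z\subseteq A,\ |Z|\le\tau}f(A-Z).
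\]
Our subject is the main theorem of Orlin, Schulz and Udwani \cite{osu}, by which
$P2$ with constant $\tau$ is asymptotically as approximable as $P1$. It has a
general form and a quantitative form for a single deletion (Sections 3.2.3 and
3.2.1 of \cite{osu}).
\begin{itemize}
\item[(A)] For constant $\tau$ and constant $\epsilon\le1/\tilde\Omega(\tau)$, a
randomized algorithm with $O(n^{1/\epsilon^3})$ queries has ratio
$(1-1/e)-\epsilon$ as $k\to\infty$.
\item[(B)] For $\tau=1$ and each $m\ge2$, a deterministic algorithm with
$O(n^{m+1})$ queries has ratio $1-e^{-(k-2m-2)/k}-O(1/m)$.
\end{itemize}

\paragraph{Previous work on $P1$ and $P2$.}
For $P1$ the greedy algorithm has ratio $1-1/e$ \cite{nwf}. No larger constant
is possible with polynomially many queries \cite{nw}, or in polynomial time
unless $P=NP$ \cite{feige}, and both barriers carry over to $P2$ \cite{osu}.
Krause et al.\ \cite{krause} gave an algorithm for $P2$ that exceeds the budget
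$k$. Within the budget, fast algorithms with ratio $0.387$ are known for growing
$\tau$ \cite{osu,bog}.

The proof of (A) in \cite{osu} is a reduction to the simultaneous maximization
of several submodular functions. It builds a protective set of $3\tau^2$
elements, introduces one objective for each way of attacking that set, shows
that the remaining budget nearly suffices for all of them, and treats deletions
outside the set by a separate argument. The multi-objective problem is solved by
a theorem of Chekuri, Vondr\'ak and Zenklusen \cite{cvz}, which rests on
enumeration, continuous greedy, swap rounding and a concentration inequality.
Statement (B) has its own proof, through a two-phase algorithm that adds
$m$-tuples.

Later work simplified the multi-objective subroutine. Udwani \cite{udwani} gave
a deterministic one that enumerates tuples. He also replaced the enumeration in
\cite{cvz} by a preprocessing pass, which extends (A) to
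$\tau=o(\log k/\log\log k)$. Closest to our argument is that of Spaeh and
Miyauchi \cite{sm}. They note that a uniformly random element of an optimal set
makes the expected greedy progress on all objectives at once. Their algorithm
samples each element from the solution of a linear program. Its analysis needs a
martingale inequality, a preprocessing step for elements of large value, and a
lemma on the effect of reducing the budget. All of these results reach ratio
$(1-1/e)-\epsilon$ for $P2$ only through the reduction of \cite{osu}.

\paragraph{Our contributions:}
We prove (A) directly, with neither the reduction nor a multi-objective
subroutine. The main step is to replace the uniform distribution on the optimal
set by one that slightly favors valuable elements (Lemma~\ref{key}). This one
distribution controls an exponential moment for every possible deletion, with no
assumption on the size of the marginals. A deterministic greedy algorithm then
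has ratio $1-1/e-O(\sqrt{\tau\log k/k})$ (Theorem~\ref{main}).

Discarding deletions that do little harm removes the logarithm and makes the
exponents of $n$ and $k$ in the query bound independent of $\tau$ and
$\epsilon$ (Theorem~\ref{pruned}). This gives (B) for all $m$ and $k$. The fast
$0.387$ algorithm of \cite{osu}, and the results there on copies and on
independence systems, are separate statements that we do not reprove.

Several ingredients are borrowed. Truncating $f$ at a target found by bisection,
and regarding each deletion as an objective, go back to \cite{krause}. Our
potential is a pessimistic estimator in the sense of Raghavan \cite{rag}.
Obtaining a greedy rule by derandomizing draws from an unknown optimum is
Young's oblivious rounding \cite{young}. Kaya and Hashemi \cite{kh} ran the
greedy algorithm on a sum of exponentials of submodular functions, for a
regularized multi-objective problem. To our knowledge, the distribution in
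Lemma~\ref{key} and its application to $P2$ are new.

\medskip
Section~2 fixes notation and shows why uniform sampling is not enough. Section~3
proves (A) and then (B). Section~4 applies the same lemma to several objectives,
and Section~5 lists open questions.

\section{Preliminaries}
\subsection{Definitions}
Throughout, $1\le\tau<k\le n$ and $[k]=\{1,\dots,k\}$. We write $+$ and $-$ for
union and difference of sets. We count queries to a value oracle for $f$ and
treat real arithmetic as exact. Our algorithms choose distinct elements
$a_1,\dots,a_k$, and $A_t=\{a_1,\dots,a_t\}$. Since $g$ is monotone, $P2$ has an
optimal set $O$ with $|O|=k$. Let $OPT=g(O)$.

Given a target $V>0$, put
\[
h(S)=\min\{f(S)/V,\,1\}.
\]
This function is monotone and submodular, as
$h(x|S)=\min\{f(x|S)/V,\,1-h(S)\}$. If $V\le OPT$, then
\begin{equation}\label{robust}
h\big(S+(O-A)\big)=1\qquad\text{whenever } S\subseteq A\subseteq N
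\text{ and } |A-S|\le\tau,
\end{equation}
because $S+(O-A)$ contains $O-(A-S)$. Since $e^{-x}$ is $1$-Lipschitz on
$[0,1]$, we also have
\begin{equation}\label{calc}
(1-1/K)^s\le e^{-s/K}\le \frac1e+\frac{K-s}{k}
\qquad\text{for } 0\le s\le k\le K .
\end{equation}

An \emph{$\alpha$-test}, for $\alpha\le 1$, is a procedure that takes $V>0$ and
either rejects or outputs a set $A$ of size $k$ with $g(A)\ge\alpha V$, and that
never rejects when $V\le OPT$.

\begin{lem}\label{search}
An $(\alpha-1/k)$-approximation for $P2$ can be found with $n$ queries and
$O(\log k)$ calls to an $\alpha$-test.
\end{lem}
\begin{proof}
Let $v$ be the $(\tau+1)$-st largest value of a singleton. The set of the
$\tau+1$ best singletons shows that $OPT\ge v$. Deleting from $O$ its $\tau$
best singletons shows that $OPT\le kv$. We may therefore assume $v>0$, and also
$\alpha>0$. Bisect the interval $[v,kv]$, keeping the lower half if the test
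rejects the midpoint and the upper half otherwise. The left endpoint is always
an accepted target, and the right endpoint is always at least $OPT$. After
$\lceil2\log_2k\rceil$ rounds they differ by at most $v/k$, so the left endpoint
is at least $(1-1/k)OPT$. Return the output of the test on it.
\end{proof}

\subsection{Negative Results}
The following example is only motivation. Fix a set $T$ of $\tau+1$ elements,
and let $f(S)$ be $1$ if $S$ meets $T$ and $0$ otherwise. Then $OPT=1$ and
$T\subseteq O$. The usual greedy algorithm may take just one element of $T$ and
end with $g=0$.

The usual greedy analysis averages over a uniform element $b\in O$. To follow
about $k^\tau$ deletions at once we need an exponential version of it, here
$\E\, e^{-\mu f(b)}\le1-(1-o(1))\mu/k$ for some $\mu\gg\tau\log k$. Uniform
sampling cannot give this, since the left side is at least $1-(\tau+1)/k$ for
every $\mu$. Elements of large value are also the reason for the enumeration in
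\cite{cvz} and the preprocessing in \cite{udwani,sm}. We will sample them more
often instead.

\section{Main Results}
\subsection{$(1-1/e)-\epsilon$ algorithm for constant $\tau$}
The point of the next lemma is that the distribution of $b$ does not depend on
$S$.

\begin{lem}\label{key}
Let $B\subseteq N$ with $1\le|B|\le k$, and let $\lambda>0$. There is a random
element $b\in B$ such that, for every $S\subseteq N$ with $h(S+B)=1$ and every
$\mu\in[0,\lambda]$,
\[
\E\,e^{-\mu h(b|S)}\ \le\ 1-\frac{\mu\,(1-h(S))}{k+\lambda}.
\]
\end{lem}
\begin{proof}
List $B$ as $b_1,b_2,\dots$ in any order and let $B_j=\{b_1,\dots,b_j\}$. Choose
$b=b_j$ with probability $w_j/W$, where
\[
w_j=1+\lambda\,h(b_j|B_{j-1}),\qquad
W=\sum_jw_j=|B|+\lambda h(B)\le k+\lambda .
\]
Given $S$, the numbers $x_j=h(b_j|S+B_{j-1})\ge0$ sum to $1-h(S)$. Submodularity
gives both $x_j\le h(b_j|S)$ and $1+\mu x_j\le w_j$. Using $e^y\ge1+y$, we get
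\[
1-e^{-\mu h(b_j|S)}\ \ge\ 1-e^{-\mu x_j}\ \ge\ \frac{\mu x_j}{1+\mu x_j}
\ \ge\ \frac{\mu x_j}{w_j}.
\]
Multiply by $w_j/W$ and sum over $j$.
\end{proof}

We describe a deletion by the \emph{positions} of the deleted elements in the
sequence $a_1,\dots,a_k$, so that all deletions can be listed before any element
is chosen. For $I\subseteq[k]$ with $|I|=\tau$, let
$S_t^I=\{a_i: i\le t,\ i\notin I\}$ be the part of $A_t$ that survives. For a
parameter $\lambda>0$, define
\[
q=1-\frac1{k+\lambda},\qquad
\phi(S)=\exp\!\Big(\lambda\,q^{\,k-\tau-|S|}\,\big(1-h(S)\big)\Big),\qquad
\Phi_t=\sum_{I}\phi(S_t^I).
\]
The exponent is $\lambda$ times the gap that would remain if each of the
$k-\tau-|S|$ survivors still to come shrank the present gap $1-h(S)$ by the
factor $q$.

\begin{algorithm}[H]
\caption{Greedy over all deletions}\label{alg1}
\begin{algorithmic}[1]
\For{$t=1,\dots,k$} choose $a_t\in N-A_{t-1}$ to minimize $\Phi_t$
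\EndFor
\State Output $A_k$ if $\Phi_k\le\Phi_0$; otherwise reject
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{main}
Algorithm~\ref{alg1} with $\lambda=\sqrt{\tau k\ln k}$, combined with bisection
on $V$, makes $O(nk^{\tau+1}\log k)$ queries and approximates $P2$ within
\[
1-\frac1e-2\sqrt{\frac{\tau\ln k}{k}}-\frac{\tau+1}{k}.
\]
\end{thm}
\begin{proof}
First suppose $V\le OPT$. We show that $\Phi_t\le\Phi_{t-1}$ for every $t$, so
that the algorithm does not reject. Apply Lemma~\ref{key} to the nonempty set
$B=O-A_{t-1}$ and consider the random choice $a_t=b$. If $t\in I$, the term of
$I$ does not change. If $t\notin I$, the set $S=S_{t-1}^I$ becomes $S+b$, which
has size $|S|+1\le k-\tau$. Put $d=1-h(S)$ and
$\mu=\lambda q^{k-\tau-|S|-1}\le\lambda$. We have $h(S+B)=1$ by \eqref{robust},
so the lemma gives
\[
\E\,\phi(S+b)=e^{\mu d}\;\E\,e^{-\mu h(b|S)}
\le e^{\mu d}\,e^{-\mu d/(k+\lambda)}=e^{q\mu d}=\phi(S).
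\]
Summing over $I$, the random choice has $\E\,\Phi_t\le\Phi_{t-1}$. The greedy
choice is at least as good.

Now let $V$ be arbitrary and suppose that $A=A_k$ is output. Each set $A-Z$ with
$Z\subseteq A$ and $|Z|=\tau$ is one of the sets $S_k^I$. Hence
\[
\exp\big(\lambda(1-h(A-Z))\big)\le\Phi_k\le\Phi_0
\le k^\tau\exp\big(\lambda q^{k-\tau}\big).
\]
Taking logarithms and using \eqref{calc} and $f/V\ge h$, we obtain
\[
\frac{g(A)}V\ \ge\ 1-q^{k-\tau}-\frac{\tau\ln k}{\lambda}
\ \ge\ 1-\frac1e-\frac{\tau+\lambda}{k}-\frac{\tau\ln k}{\lambda}\ =:\ \alpha .
\]
Thus the algorithm is an $\alpha$-test. It makes at most one query for each
step, candidate and set $I$. Lemma~\ref{search} completes the proof.
\end{proof}

For constant $\tau$ the ratio tends to $1-1/e$ as $k\to\infty$. The number of
queries is $O(n^{\tau+3})$, which is $O(n^{1/\epsilon^3})$ for every
$\epsilon\le(\tau+3)^{-1/3}$. This proves (A), with a deterministic algorithm.

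\subsection{$(1-1/e)-O(\tau/m+m/k)$ algorithm with fewer queries}
For $\tau=1$, Theorem~\ref{main} already gives the ratio in (B) when
$m\le\sqrt{k/\ln k}$. To cover every $m$, and to save queries, we follow the
deletion of an element only if its marginal value is at least about $1/m$. The
other deletions are paid for at the end.

Fix an integer $m\ge1$. In this subsection, let $q=1-1/(k+2m)$ and
$\mu_t=mq^{k-t}$ for $0\le t\le k$. Since $q^k\ge(1-\frac1{k+1})^k\ge1/e$, we
have $m/e\le\mu_t\le m$. The surviving sets that we follow are given by
$\mathcal F_0=\{\emptyset\}$ and
\[
\mathcal F_t=\{S+a_t: S\in\mathcal F_{t-1}\}\ \cup\
\{S\in\mathcal F_{t-1}: \mu_t\,h(a_t|S)\ge1,\ |A_t-S|\le\tau\}.
\]
Each $S\in\mathcal F_t$ satisfies $S\subseteq A_t$ and $|A_t-S|\le\tau$. The
potential is now
\[
\Psi_t=\sum_{S\in\mathcal F_t}
\exp\!\Big(\mu_t\big(1-h(S)\big)-2\,|A_t-S|\Big).
\]

\begin{algorithm}[H]
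\caption{Greedy over the harmful deletions}\label{alg2}
\begin{algorithmic}[1]
\For{$t=1,\dots,k$} choose $a_t\in N-A_{t-1}$ to minimize $\Psi_t$
\EndFor
\State Output $A_k$ if $\Psi_k\le\Psi_0$; otherwise reject
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{pruned}
Algorithm~\ref{alg2}, combined with bisection on $V$, makes
$O\big(\binom{m+\tau}{\tau}nk\log k\big)$ queries and approximates $P2$ within
\[
1-e^{-k/(k+2m)}-\frac{e\tau}{m}-\frac1k .
\]
\end{thm}
\begin{proof}
Suppose $V\le OPT$. As before, consider the random choice $a_t=b$ given by
Lemma~\ref{key} for $B=O-A_{t-1}$, now with $\lambda=2m$. Fix
$S\in\mathcal F_{t-1}$ and put $d=1-h(S)$ and $y=\mu_th(b|S)$. The one or two
terms of $\Psi_t$ that come from $S$ sum to at most
$\exp(\mu_td-2|A_{t-1}-S|)$ times
\[
e^{-y}+e^{-2}\,\mathbf 1[y\ge1]\ \le\ e^{-y}+\tfrac12(1-e^{-y})^2
\ =\ \tfrac12(1+e^{-2y}),
\]
where we used $e^{-2}<\frac12(1-1/e)^2$. By \eqref{robust} and the lemma with
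$\mu=2\mu_t$, the right side has expectation at most
$1-(1-q)\mu_td\le e^{-(1-q)\mu_td}$. Since $q\mu_t=\mu_{t-1}$, the expected sum
is at most the term of $S$ in $\Psi_{t-1}$. So the greedy choice has
$\Psi_t\le\Psi_{t-1}$, and the algorithm does not reject.

Now let $V$ be arbitrary, suppose that $A=A_k$ is output, and let $Z\subseteq A$
with $|Z|\le\tau$. Starting from $S_0=\emptyset$, put $S_t=S_{t-1}$ if
$a_t\in Z$ and $\mu_th(a_t|S_{t-1})\ge1$, and put $S_t=S_{t-1}+a_t$ otherwise.
Then $S_t\in\mathcal F_t$ for all $t$, and $S=S_k$ contains $A-Z$. The term of
$S$ in $\Psi_k$ is at most $\Psi_0=\exp(mq^k)$, so
\[
h(S)\ge1-q^k-\tfrac2m|A-S| .
\]
Each $a_t\in S\cap Z$ has $h(a_t|S_{t-1})<1/\mu_t\le e/m$. By submodularity,
\[
h(A-Z)\ \ge\sum_{t:\,a_t\in S-Z}h(a_t|S_{t-1})\ \ge\ h(S)-\tfrac em|S\cap Z| .
\]
As $|A-S|+|S\cap Z|=|Z|\le\tau$, we get $h(A-Z)\ge1-q^k-e\tau/m$. The ratio now
follows from $q^k\le e^{-k/(k+2m)}$ and Lemma~\ref{search}.

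Step $t$ makes $O(n|\mathcal F_{t-1}|)$ queries, so it remains to bound
$|\mathcal F_t|$. Trace a member of $\mathcal F_t$ from $\emptyset$. At each
step where its ancestor had two successors, record whether the new element was
taken or skipped. There are at most $\tau$ skips. There are at most $m$ takes,
since each raises $h$ by at least $1/m$. The records of two members differ at
the step where their histories part. They therefore stay distinct when padded at
the end to exactly $m$ takes and $\tau$ skips, which gives
$|\mathcal F_t|\le\binom{m+\tau}{\tau}$.
\end{proof}

Let $\tau=1$ and $2\le m\le k$ (for larger $m$, statement (B) is vacuous). Since
$k/(k+2m)\ge(k-2m-2)/k$, the ratio is at least $1-e^{-(k-2m-2)/k}-4/m$. The
number of queries is $O(mnk\log k)$, which is $O(n^{m+1})$. This proves (B).

For general $\tau$ and $0<\epsilon\le1$, take
$m=\lceil6\tau/\epsilon\rceil\le7\tau/\epsilon$. By \eqref{calc}, the ratio is
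at least $1-1/e-\epsilon/2-(2m+1)/k$. Also
$\binom{m+\tau}\tau\le(e(m+\tau)/\tau)^\tau\le(22/\epsilon)^\tau$. So (A) holds
in a stronger form: \emph{whenever $k\ge30\tau/\epsilon^2$, the ratio
$(1-1/e)-\epsilon$ is attained deterministically with
$O((22/\epsilon)^\tau nk\log k)$ queries.} For fixed $\epsilon$, this count is
polynomial up to $\tau=O(\log n)$.

\section{Extension to multiple objectives}
We did not need the multi-objective problem, but the same argument solves it.
Let $f_1,\dots,f_L$, with $L\ge2$, be monotone submodular functions that vanish
on $\emptyset$. Given targets $V_i>0$, put $h_i=\min\{f_i/V_i,1\}$,
$\lambda=\sqrt{k\ln L/L}$ and $q=1-1/(k+L\lambda)$. For $t=1,\dots,k$, choose
$a_t\in N-A_{t-1}$ to minimize
\[
\Gamma_t=\sum_{i=1}^L\exp\!\Big(\lambda q^{k-t}\big(1-h_i(A_t)\big)\Big).
\]
This takes $O(nkL)$ queries.

\begin{thm}\label{multi}
If some set $O$ of size $k$ has $f_i(O)\ge V_i$ for all $i$, then
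\[
f_i(A_k)\ge\Big(1-\frac1e-2\sqrt{\frac{L\ln L}{k}}\,\Big)V_i
\qquad\text{for all } i .
\]
\end{thm}
\begin{proof}
In the proof of Lemma~\ref{key}, take $B=O-A_{t-1}$ and
$w_j=1+\lambda\sum_ih_i(b_j|B_{j-1})$. Then $W\le k+L\lambda$, and the bound
$1+\mu x_j\le w_j$ holds for each $h_i$. So one random element satisfies the
lemma for all the $h_i$, with $k+L\lambda$ in place of $k+\lambda$. Apply this
with $S=A_{t-1}$ and $\mu=\lambda q^{k-t}$. As in Theorem~\ref{main}, no term
increases in expectation, so $\Gamma_t\le\Gamma_{t-1}$. From
$\Gamma_k\le\Gamma_0=L\exp(\lambda q^k)$ and \eqref{calc} we get
\[
1-h_i(A_k)\le q^k+\frac{\ln L}\lambda
\le\frac1e+\frac{L\lambda}k+\frac{\ln L}\lambda .\qedhere
\]
\end{proof}

The ratio is thus $(1-1/e)-\epsilon$ once $k\ge4L\ln L/\epsilon^2$. For
comparison, the guarantee of the randomized algorithm in \cite{sm} assumes
$k\ge108L\log L/\epsilon^3$.

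\section{Conclusion and Open Problems}
The $(1-1/e)-\epsilon$ guarantee for $P2$ follows from an averaging argument
close to the classical one for $P1$, once each element of the optimal set is
weighted by one plus a multiple of its marginal value. Taking
$m=\lceil\sqrt{\tau k}\,\rceil$ in Theorem~\ref{pruned} gives ratio
$1-1/e-O(\sqrt{\tau/k})$, which tends to $1-1/e$ for every $\tau=o(k)$. Our
query bound is exponential in $\tau$, however. We do not settle the question
from \cite{osu} of whether an efficient algorithm reaches $1-1/e$ in this whole
range. We also do not know whether the error $O(k^{-1/2})$ for constant $\tau$
can be improved with polynomially many queries.

\begin{thebibliography}{10}

\bibitem{bog}
I.~Bogunovic, S.~Mitrovi\'c, J.~Scarlett, and V.~Cevher.
Robust submodular maximization: A non-uniform partitioning approach.
In \emph{ICML}, 2017. arXiv:1706.04918.

\bibitem{cvz}
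C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen.
Dependent randomized rounding via exchange properties of combinatorial
structures. In \emph{FOCS}, pages 575--584, 2010.

\bibitem{feige}
U.~Feige. A threshold of $\ln n$ for approximating set cover.
\emph{Journal of the ACM}, 45(4):634--652, 1998.

\bibitem{kh}
E.~C. Kaya and A.~Hashemi.
Localized distributional robustness in submodular multi-task subset selection.
\emph{IEEE Transactions on Signal Processing}, 2024. arXiv:2404.03759.

\bibitem{krause}
A.~Krause, H.~B. McMahan, C.~Guestrin, and A.~Gupta.
Robust submodular observation selection.
\emph{Journal of Machine Learning Research}, 9:2761--2801, 2008.

\bibitem{nw}
G.~L. Nemhauser and L.~A. Wolsey.
Best algorithms for approximating the maximum of a submodular set function.
\emph{Mathematics of Operations Research}, 3(3):177--188, 1978.

\bibitem{nwf}
G.~L. Nemhauser, L.~A. Wolsey, and M.~L. Fisher.
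An analysis of approximations for maximizing submodular set functions---I.
\emph{Mathematical Programming}, 14:265--294, 1978.

\bibitem{osu}
J.~B. Orlin, A.~S. Schulz, and R.~Udwani.
Robust monotone submodular function maximization.
\emph{Mathematical Programming}, 172:505--537, 2018. arXiv:1507.06616.

\bibitem{rag}
P.~Raghavan.
Probabilistic construction of deterministic algorithms: Approximating packing
integer programs.
\emph{Journal of Computer and System Sciences}, 37(2):130--143, 1988.

\bibitem{sm}
F.~Spaeh and A.~Miyauchi.
An asymptotically optimal approximation algorithm for multiobjective submodular
maximization at scale. arXiv:2505.09525, 2025.

\bibitem{udwani}
R.~Udwani.
Multi-objective maximization of monotone submodular functions with cardinality
constraint. In \emph{NeurIPS}, 2018. Revised version: arXiv:1711.06428.

\bibitem{young}
N.~E. Young. Randomized rounding without solving the linear program.
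In \emph{SODA}, pages 170--178, 1995.

\end{thebibliography}
\end{document}
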